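\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb,alltt}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\suc}{\mathit{succ}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\ex}{\mathit{exit}}
\newcommand{\body}{\mathit{body}}
\newcommand{\Ball}{\mathit{Ball}}
\newcommand{\code}[1]{\textup{\texttt{#1}}}

\title{The Memory Cost of On-The-Fly LTL Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
  We determine how much memory is needed by a model checker that
  explores $N$ states through a successor function. For bounded average
  degree and state vectors of polylogarithmic length, we give an
  exhaustive LTL model checking algorithm that runs in near-linear time
  and uses a constant number of bits per state, search stack included.
  It thus matches the memory bound of bitstate hashing without ever
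  missing a state. Conversely, every on-the-fly checker with $S$ bits of
  memory needs $N\cdot 2^{\Omega(\log^2(N/S))}$ steps, even for an
  invariant. This bound is unconditional and allows randomization and
  arbitrary encodings. It is tight up to the constant in the exponent
  and a polynomial factor, so polynomial time is possible exactly when
  $S\ge N/2^{O(\sqrt{\log N})}$.
\end{abstract}

\section{Introduction}

An LTL formula $\varphi$ fails in a transition system $\TT$ if and only
if the product of $\TT$ with an automaton for $\lnot\varphi$ has a
reachable accepting cycle~\cite{vw}. On-the-fly algorithms generate the
product while they search it~\cite{cvwy}, and Hammer, Knapp, and
Merz~\cite{hkm} showed how to generate the automaton during the search
as well. What must still be stored is the set of visited states, and
this set usually decides whether a verification run is feasible. Hammer
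et al.\ leave its compression, by bitstate hashing or by better coding,
to further work.

Suppose that there are $N$ states of $b$ bits each. A general-purpose
exact table needs about $b-\log N$ bits per state~\cite{gv}. Hash
compaction~\cite{wl} uses $\Theta(\log N)$ bits per state and errs with
small probability. The ComBack method~\cite{comback} removes the error
by regenerating states from a spanning tree, still with $\Theta(\log N)$
bits per state. Bitstate hashing~\cite{cvwy,holzmann} uses a constant
number of bits per state, but may leave part of the system unexplored.
State-space caching~\cite{ghp} is exhaustive and forgets states, but its
running time can explode. Two questions arise: can an efficient
exhaustive search be as frugal as bitstate hashing, and can it use
substantially less memory than that?

In this paper we answer the first question positively and the second
negatively. Our algorithm performs an exact search for strongly
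connected components with $O(1)$ bits per state when the average degree
is bounded. Its slowdown is polynomial in $b$. As in the ComBack method,
states are regenerated when needed. The new point is that the table
which maps a state to its number can be dropped as well: regeneration
followed by a perfect hash function is a permutation, which can be
inverted by Hellman's method~\cite{hellman}. To our knowledge, no
exhaustive on-the-fly search with $o(\log N)$ bits per state and
near-linear time was known, even for reachability.

Our lower bound says that a checker with $S$ bits must call the
successor function $N\cdot2^{\Omega(\log^2(N/S))}$ times. The closest
earlier result is due to Edmonds, Poon, and Achlioptas~\cite{epa}. It
concerns a variant of the jumping automata of Cook and
Rackoff~\cite{cr}, which access a graph by moving pebbles. They prove a
bound of $2^{\Omega(\log^2(N/S))}$ for $S\le N^{1-\delta}$, and lose a
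factor $\log\log N$ in the exponent for larger $S$, which is where
polynomial time begins. Our bound has no such loss, and it does not
restrict what the memory contains. It therefore covers hashing, caching,
compression, and all their combinations. An adaptation of the algorithm
of Barnes, Buss, Ruzzo, and Schieber~\cite{bbrs} shows that the exponent
has the right order. Lower bounds for symbolic algorithms~\cite{cdhl}
are similar in spirit, but concern a different interface and do not
depend on memory.

\section{Implicit graphs and on-the-fly checkers}

We define the graph problem that underlies LTL model checking and the
class of algorithms that we consider. Logarithms are binary, and
$[n]=\{1,\ldots,n\}$.

\subsection{From LTL to implicit graphs}

\begin{definition}
  Let $F$ be a set with $1\le|F|\le b$. An \emph{implicit graph}
  $\GG=(s_0,\suc,\acc)$ consists of an initial state $s_0\in\{0,1\}^b$
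  and, for every $s\in\{0,1\}^b$, a list $\suc(s)$ of distinct states
  and a set $\acc(s)\subseteq F$. A \emph{call} $(s,j)$ returns
  $\acc(s)$ and the $j$-th element of $\suc(s)$, or $\bot$ if there is
  none. A \emph{good cycle} is a closed walk of positive length,
  reachable from $s_0$, along which the union of the sets $\acc(s)$
  is~$F$.
\end{definition}

The product of $\TT$ with a generalized B\"uchi automaton for
$\lnot\varphi$ is such a graph, and it has a good cycle if and only if
$\TT$ violates $\varphi$. For example, the states in~\cite{hkm} are
pairs $(s,C)$ of a system state and a configuration of a linear weak
alternating automaton, $F$ is the set of co-final locations, and
$\acc(s,C)=F\setminus C$. Our algorithms work with any such translation.

For the lower bound no automaton is needed. If all states of $\TT$ that
satisfy $p$ have a self-loop, then $\TT$ violates $\mathbf{G}\lnot p$ if
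and only if $\TT$ itself has a good cycle for $F=\{p\}$. Our hard
instances have this form, so they apply to every LTL model checker that
accesses $\TT$ through calls.

We write $N\le2^b$ for a bound on the number of reachable states and
$m$, with $N\le m\le N^2$, for a bound on the number of reachable
transitions. Both are given to the algorithm; otherwise they can be
found by doubling. We let $\lambda=\lceil\log N\rceil$ and assume
$\lambda\ge4$.

\subsection{Checkers with bounded memory}

\begin{definition}\label{def:checker}
  An \emph{on-the-fly checker with $S$ bits} draws a random seed of any
  length and starts with a fixed memory content in $\{0,1\}^S$. At each
  step it halts with a verdict or makes a call, as a function of $s_0$,
  the seed, the step number, and the memory content. The next memory
  content is a function of these data and the answer. On every graph
  within the given bounds, the checker must decide the existence of a
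  good cycle correctly with probability at least $2/3$.
\end{definition}

The functions in this definition are arbitrary, and neither the seed nor
the computation between calls is charged for. This generosity only
strengthens the lower bound. The algorithms of Sect.~\ref{sec:alg} are
ordinary programs for a random access machine. For them we count all
time and memory except that spent inside a call.

\section{Limits of on-the-fly search}\label{sec:lower}

We build a graph from nested ``wires''. To cross a wire of level $i+1$,
a search must cross a wire of level $i$, obtain a list of $D$ further
wires of level $i$, and find the only one in the list that leads on. The
others are decoys. Decoys are shared between lists, which keeps the
graph small. However, a search that has seen few lists has seen few
repetitions, and so it cannot recognize the decoys. Each level thus
multiplies the time by $\Omega(D)$ while only tripling the size. The
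plan of combining a recursive graph with a level-by-level division of
time follows~\cite{epa}, and the union bound over memory contents goes
back to Borodin and Cook~\cite{bc}.

Throughout this section we assume that
\begin{equation}\label{eq:hyp}
  \kappa=\log(N/S)\ge400
  \qquad\text{and}\qquad
  3\log N+\kappa^2\le b\le S .
\end{equation}
We make no attempt to optimize constants, and set
\[
\begin{array}{c}
  r=\lfloor\kappa/6\rfloor,\qquad K=2^r,\qquad D=64K,\qquad
  M=16S,\qquad Q=KM,\\[1ex]
  W=2^{15}K^3M,\qquad W_i=3^{r-i}W\quad(0\le i\le r),\qquad T=WK^r/8 .
\end{array}
\]

\begin{definition}\label{def:wires}
  The random graph $H$ has a root and the vertices $1,\ldots,W_0$. The
  \emph{wires} of level $i$ are the numbers $w\in[W_i]$. Each has an
  exit vertex and a body, starting from $\ex_0(w)=w$ and
  $\body_0(w)=\{w\}$. For $i<r$, the wires $j\le W_{i+1}$ of level $i$
  are \emph{guards}, and the other $2W_{i+1}$ are \emph{candidates}.
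  Independently for each $i<r$, we choose
  \begin{itemize}
  \item a uniformly random injection $t_i$ from guards to candidates;
    the candidates in its image are \emph{genuine}, and the remaining
    $W_{i+1}$ are \emph{decoys};
  \item independently for each guard $j$, a list $\Lambda_i(j)$ of
    length $D$, with $t_i(j)$ at a uniformly random position and
    independent, uniformly random decoys elsewhere.
  \end{itemize}
  For every guard $j$, the successor list of $\ex_i(j)$ is
  $\Lambda_i(j)$, read as a list of vertices, and
  \[
    \ex_{i+1}(j)=\ex_i(t_i(j)),\qquad
    \body_{i+1}(j)=\body_i(j)\cup\body_i(t_i(j)).
  \]
  The exits of decoys and the exits of level $r$ have just a self-loop.
  The successor list of the root is $1,\ldots,W$.
\end{definition}

By induction on $i$, the bodies of level $i$ are pairwise disjoint, and
$\body_i(w)$ contains a path from the vertex $w$ to $\ex_i(w)$. In
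particular, all $W$ exits of level $r$ are reachable. The exits of level
$i+1$ are precisely the exits of the genuine candidates of level $i$, so
every vertex receives exactly one successor list.

\begin{lemma}\label{lem:body}
  Let $w$ be a candidate of level $i$. Every edge that enters
  $\body_i(w)$ from outside starts at $\ex_i(j)$ for a guard $j$ such
  that $w$ occurs in $\Lambda_i(j)$.
\end{lemma}
\begin{proof}
  The sets of candidates of different levels are disjoint and do not
  meet $[W]$. Apart from a self-loop, the edges into a candidate $v$ of
  level $h$ therefore come from the vertices $\ex_h(j)$ such that $v$
  occurs in $\Lambda_h(j)$. This settles the edges into $w$.

  By induction on the definition of bodies, any other $v\in\body_i(w)$
  equals $t_h(j)$ for some $h<i$ and some $j$ with
  $\body_{h+1}(j)\subseteq\body_i(w)$. This $v$ occurs in no list except
  $\Lambda_h(j)$, and $\ex_h(j)$ lies in $\body_i(w)$. \qed
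\end{proof}

We now turn $H$ into an implicit graph $\GG_0$ of out-degree at most
two. The vertices receive distinct \emph{names} of $b-\lambda$ bits. The
root is named by the zero string, and the other names are assigned
uniformly at random. Suppose that the vertex named $x$ has successors
named $x_0,\ldots,x_{\ell-1}$. It is represented by the states $(x,a)$
for $0\le a<\ell$, where $(x,a)$ has the successor $(x_a,0)$ and, if
$a+1<\ell$, the successor $(x,a+1)$. Other strings have no successors.
The initial state is $0^b$, and all sets $\acc(s)$ are empty. The number
of states $(x,a)$ is at most
\[
  W+D\,3^rW\ \le\ 2^{26}\,48^r S\ \le\ 2^{26+0.931\kappa}S\ \le\ N .
\]
In particular, $a$ fits into $\lambda$ bits and
$T\le N2^{\kappa^2/36}/8$. By~\eqref{eq:hyp} it follows that
\begin{equation}\label{eq:room}
  2^{b-\lambda}\ge4NT\qquad\text{and}\qquad rT\le2^b\le2^S .
\end{equation}

A \emph{probe} of a string $x$ returns the list of names of the
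successors of the vertex named $x$, or reports that $x$ is not a name. A
call at $(x,a)$ can be answered by one probe of $x$, so we regard calls
as probes.

The next lemma does not restrict memory. We will use the following union
bound: if each of at most $n$ adaptive trials succeeds with probability
at most $p$ given the past, then
\begin{equation}\label{eq:tail}
  \Pr[\text{at least $x$ trials succeed}]
  \ \le\ \binom{n}{x}p^x\ \le\ (enp/x)^x .
\end{equation}

\begin{lemma}\label{lem:level}
  Fix $i<r$ and a deterministic procedure that makes at most $T$ probes.
  The probability that it probes at most $Q$ distinct exits of level $i$
  but more than $M$ distinct exits of level $i+1$ is at most
  $3\cdot2^{-M/4}$.
\end{lemma}
\begin{proof}
  We may stop the procedure before it probes a $(Q+1)$-st exit of level
  $i$. We identify three exceptional events, each of probability at most
  $2^{-M/4}$.

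  \smallskip\noindent\emph{Guessed names.}
  Call a probe \emph{lucky} if its string names a vertex other than the
  root and has not occurred in an earlier probe or answer. Condition on
  $H$, on the probes and answers so far, and on which vertices bear the
  names seen. The remaining names are then assigned uniformly among the
  unseen strings. By~\eqref{eq:room} there are at least
  $4NT-N-T\ge2NT$ such strings, so the next probe is lucky with
  probability at most $1/(2T)$. The first exceptional event is that at
  least $M/4$ probes are lucky. Its probability is at most $2^{-M/4}$
  by~\eqref{eq:tail}.

  \smallskip\noindent\emph{Questions about level $i$.}
  Now fix the names and the choices at all levels other than $i$. This
  determines the exits of level $i$ and the answers to all probes of
  other strings. A probe of $\ex_i(j)$ for a guard $j$ can be answered
  by \emph{opening} the list $\Lambda_i(j)$. A probe of $\ex_i(w)$ for a
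  candidate $w$ can be answered by \emph{testing} $w$, which reveals
  either that $w$ is a decoy or the $j$ with $t_i(j)=w$. Indeed, in the
  latter case the vertex is $\ex_{i+1}(j)$, and its successors are
  determined by $j$ and the higher levels.

  The procedure thus becomes one that asks at most $Q$ distinct
  questions of these two kinds. The number of exits of level $i+1$ that
  it probes is the number of tests that \emph{succeed}, i.e.\ find a
  genuine candidate.

  \smallskip\noindent\emph{Repetitions.}
  Read the entries of the opened lists in order, and call an entry a
  \emph{repetition} if it equals an earlier one. A genuine entry is
  never a repetition. Given $t_i$, the positions of the genuine entries,
  and everything read earlier, a decoy entry is uniform among
  $W_{i+1}\ge W$ decoys. It is therefore a repetition with probability
  at most $QD/W$. The second exceptional event is that at least $Q$ of
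  the at most $QD$ entries are repetitions. By~\eqref{eq:tail}, its
  probability is at most $(eQD^2/W)^Q=(e/8)^Q\le2^{-M/4}$.

  \smallskip\noindent\emph{Blind tests.}
  At a given moment, call a position of an opened list \emph{exposed} if
  its entry has been tested or also occurs at another position of an
  opened list. Call a list \emph{spent} if at least $D/2$ of its
  positions are exposed. A test is \emph{blind} if its candidate stands
  at an unexposed position of an opened list that is not spent.

  We claim that a blind test succeeds with probability at most $2/D$,
  given the previous questions and answers. All outcomes
  $(t_i,\Lambda_i)$ consistent with these answers are equally likely.
  Let $w$ and $w'$ stand at unexposed positions of $\Lambda_i(j)$.
  Transform an outcome by exchanging $w$ and $w'$ in the values of $t_i$
  and in all lists except $\Lambda_i(j)$. Both occur exactly once in
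  $\Lambda_i(j)$, so the result is again a possible outcome. Neither has
  been tested or occurs in another opened list, so it gives the same
  answers. This involution exchanges the events $t_i(j)=w$ and
  $t_i(j)=w'$. Hence all unexposed positions of the list are equally
  likely to hold its only genuine entry, which proves the claim.

  The third exceptional event is that at least $M/4$ blind tests
  succeed. By~\eqref{eq:tail}, its probability is at most
  $(8eQ/(DM))^{M/4}=(e/8)^{M/4}$.

  \smallskip\noindent\emph{Counting successes.}
  Assume that no exceptional event occurs. A genuine candidate occurs at
  only one position in all lists. Every successful test of a candidate
  $w$ is therefore of one of three kinds.
  \begin{enumerate}
  \item The test is blind. There are fewer than $M/4$ such successes.
  \item The candidate occurs in a spent list. Altogether, at most $Q$
    positions are exposed only by tests, and at most $2Q$ by multiple
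    occurrences. So at most $6Q/D<M/4$ lists are ever spent, and each
    accounts for at most one success.
  \item The candidate occurs in no list opened so far. Consider the
    first probe of a vertex of $\body_i(w)$. By Lemma~\ref{lem:body},
    its name has not occurred in an earlier answer, so this probe is
    lucky. Bodies are disjoint, and thus there are fewer than $M/4$
    such successes.
  \end{enumerate}
  In total, fewer than $M$ tests succeed. \qed
\end{proof}

A checker can carry only $S$ bits from one period of its run into the
next. This allows us to apply Lemma~\ref{lem:level} to all periods at
once.

\begin{theorem}\label{thm:lower}
  Assume~\eqref{eq:hyp}. Every on-the-fly checker with $S$ bits for
  graphs with at most $N$ reachable states, out-degree at most two, and
  $|F|=1$ makes an expected number of at least
  \[
    N\cdot2^{\log^2(N/S)/40}
  \]
  calls on some such graph. The same bound holds for checking the
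  formula $\mathbf{G}\lnot p$.
\end{theorem}
\begin{proof}
  Fix the seed and let $T_i=MK^i$; note that $T=(W/(8M))\,T_r$ is a
  multiple of every $T_i$. A \emph{window} of level $i$ is the procedure
  that starts the checker at a step $\tau<T$ divisible by $T_i$, with a
  memory content $\sigma\in\{0,1\}^S$, and runs it for $T_i$ steps or
  until it halts. For fixed $\tau$ and $\sigma$, this is a deterministic
  procedure chosen independently of $\GG_0$.

  Let $E_i$ be the event that every window of level $i$ probes at most
  $M$ distinct exits of level $i$ in $\GG_0$. The event $E_0$ is certain
  because $T_0=M$. The execution of a window of level $i+1$ consists of
  at most $K$ executions of windows of level $i$. If $E_i$ holds, it
  therefore probes at most $KM=Q$ exits of level $i$. By
  Lemma~\ref{lem:level} and a union bound over $\tau$ and $\sigma$,
  \[
    \Pr[E_i\text{ and not }E_{i+1}]\ \le\ T\,2^S\cdot3\cdot2^{-4S}.
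  \]
  Summing over $i$ and using~\eqref{eq:room}, we find that $E_r$ fails
  with probability at most $3\cdot2^{-2S}\le1/8$. If $E_r$ holds, the
  first $T$ calls of the actual run probe at most $(T/T_r)M=W/8$ exits
  of level $r$.

  Now let the seed be random, and choose $z\in[W]$ uniformly and
  independently. Obtain $\GG_z$ from $\GG_0$ by setting $\acc(s)=F$ for
  the state $s$ that represents $\ex_r(z)$. This state is reachable and
  has a self-loop, so $\GG_z$ has a good cycle, whereas $\GG_0$ has
  none. With the same seed, the verdicts on the two graphs must
  therefore differ with probability at least $1/3$.

  The two runs coincide until $\ex_r(z)$ is probed. Writing $\rho$ for
  the probability that the run on $\GG_0$ makes more than $T$ calls, we
  obtain $1/3\le\rho+1/8+1/8$, so $\rho\ge1/12$. For some choice of
  $\GG_0$, the expected number of calls is thus at least
  \[
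    \frac{T}{12}\ =\ \frac{2^{16}}{12}\,S\,2^{r(r+3)}
    \ \ge\ S\,2^{(r+1)^2}\ \ge\ N\,2^{\kappa^2/36-\kappa}
    \ \ge\ N\,2^{\kappa^2/40}.
  \]
  Reading $\acc(s)=F$ as $s\models p$ gives the last assertion. \qed
\end{proof}

\section{Model checking algorithms}\label{sec:alg}

We first describe an exhaustive search with a constant number of bits
per state. It numbers the visited states $v_1=s_0,v_2,\ldots$ in
depth-first order and converts between numbers and states in both
directions, without storing either map. We then consider smaller
memories and compare the results with Thm.~\ref{thm:lower}.

\subsection{Regeneration of states}

For $i>1$, let $\code{Parent}(i)$ be the number of the state from which
$v_i$ was discovered, and let $\code{Position}(i)$ be the position of
$v_i$ in the successor list of that state. Let $\code{State}(i)=v_i$.

\begin{lemma}\label{lem:tree}
  The tree of a depth-first search can be maintained in
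  $O(N\log(2m/N)+b\lambda)$ bits so that adding a node, \code{Parent},
  \code{Position}, and \code{State} each take $O(b)$ calls and
  $b^{O(1)}$ time.
\end{lemma}
\begin{proof}
  We first recall how to store a tree that grows in preorder
  (cf.~\cite{ns}). If $\delta_i$ is the depth of node $i$, the numbers
  $\delta_{i-1}+1-\delta_i$ are non-negative and have sum at most $N$.
  We write them in a prefix code that spends $O(\log(u+2))$ bits on the
  number $u$, which takes $O(N)$ bits in all. For each group of
  $\lambda$ consecutive nodes we store the offset of its codes, its
  first depth, and its minimum depth. Over the groups we keep a complete
  binary tree of minima. These are $O(N/\lambda)$ numbers of
  $O(\lambda)$ bits. The parent of $i$ is the greatest $j<i$ with
  $\delta_j<\delta_i$, so depth, parent, and addition of a node take
  time $\lambda^{O(1)}$.

  We store the search tree in this way, together with a second tree.
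  There, the node above $i$, called its \emph{link}, is the previous
  sibling of $i$, or $\code{Parent}(i)$ if $i$ is a first child. This is
  the first-child/next-sibling tree, and it has the same preorder. The
  previous sibling of a new node, if any, is the node from which the
  search last returned.

  The \emph{gap} of $i$ is $\code{Position}(i)$ minus the position of
  its previous sibling, or just $\code{Position}(i)$ for a first child.
  The gaps have sum at most $m$. By concavity of the logarithm, storing
  them with the same code and grouping takes $O(N\log(2m/N))$ bits.

  The \emph{record} of $i>1$ is the pair
  $(v_{\code{Parent}(i)},\code{Position}(i))$, and the record of $1$ is
  $s_0$. A record has $O(b)$ bits and yields $v_i$ with at most one
  call. The record of $i$ is obtained from its gap and the record of its
  link with at most one call.

  We store records only at \emph{checkpoints}, in a balanced search
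  tree. Node $1$ is a checkpoint. Whenever a node is added at depth $ab$
  of the link tree, for an integer $a\ge1$, its ancestor at depth
  $(a-1)b$ becomes a checkpoint. Charge a new checkpoint to the $b$
  nodes at depths $(a-1)b,\ldots,ab-1$ on the connecting path. Distinct
  checkpoints are charged to disjoint paths, so there are at most
  $N/b+1$ of them, and they occupy $O(N+b)$ bits. Every node has a
  checkpoint fewer than $2b$ links above it. To compute its record, we
  collect these links in $O(b\lambda)$ bits and follow them downwards.
  \qed
\end{proof}

\subsection{Recognition of visited states}

The search must also decide whether a given state has been visited, and
if so find its number. A table of numbers would cost $\log N$ bits per
state. We treat the task as one of function inversion~\cite{fn,hellman}
and combine two known tools: perfect hashing by a cascade of bit
arrays~\cite{mssz}, and inversion of a permutation by shortcuts along
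its cycles~\cite{hellman,mrrr}. We give the details because the memory
used during the construction matters too.

\begin{lemma}\label{lem:invert}
  Let $n\le N$, let $f:[n]\to\{0,1\}^b$ be injective, and let $t\ge1$ be
  an integer. With $O(n)$ expected evaluations of $f$, one can build a
  table that allows us, for any $x\in\{0,1\}^b$, to compute $f^{-1}(x)$
  or to report that it is undefined, using $O(t)$ evaluations. The
  answer is always correct. Table and working memory take
  $O(n+n\lambda/t+b\lambda^2)$ bits, and the time is $b^{O(1)}$ times
  the respective bound on evaluations. The table can also be built
  deterministically with $nb^{O(1)}$ evaluations.
\end{lemma}
\begin{proof}
  \emph{A perfect hash function.}
  We proceed in stages, keeping a set $R\subseteq[n]$ as a bit array;
  initially $R=[n]$. In stage $\ell$, choose $j$ with
  $16|R|\le2^j<32|R|$ and a random linear map
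  $g_\ell:\mathbb{F}_2^b\to\mathbb{F}_2^j$. With two bits per cell,
  record which of the $2^j$ cells receive none, one, or several of the
  keys $f(i)$ for $i\in R$. The expected number of keys that share a
  cell is at most $|R|/16$. We repeat the choice until at most half of
  the keys do, which takes $O(1)$ attempts in expectation. We keep
  $g_\ell$ and a bit array $B_\ell$ that marks the cells with exactly one
  key, and remove the indices of those keys from $R$.

  Since $|R|$ at least halves, there are at most $\lambda+1$ stages,
  with $O(n)$ cells and $O(n)$ expected evaluations in total. The maps
  take $O(b\lambda^2)$ bits. For a string $x$, find the first $\ell$
  such that the cell $g_\ell(x)$ of $B_\ell$ is marked. Let $h(x)$ be
  the rank of this cell among all marked cells of $B_0B_1\cdots$, and
  leave $h(x)$ undefined if there is no such $\ell$. Storing the rank at
  every $\lambda$-th cell takes $O(n+\lambda)$ bits and makes $h$
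  computable in time $b^{O(1)}$. A key meets only unmarked cells before
  the stage in which it is removed. Hence $h$ maps the keys bijectively
  to $[n]$.

  \smallskip\noindent\emph{Inversion.}
  It follows that $\pi=h\circ f$ is a permutation of $[n]$. We traverse
  its cycles, using one more bit array. On each cycle of length greater
  than $t$ we select every $t$-th element, so that cyclically
  consecutive selected elements are at most $t$ apart. With each
  selected element we store the preceding one. These are at most $2n/t$
  pairs, kept in a search tree.

  To compute $\pi^{-1}(y)$, apply $\pi$ zero or more times, starting at
  $y$, until a selected element is reached or the cycle closes. In the
  first case, jump to the preceding selected element and continue until
  $y$ appears. In both cases the predecessor of $y$ is found with $O(t)$
  evaluations.

  Given $x$, we compute $i=\pi^{-1}(h(x))$ and return $i$ if $f(i)=x$.
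  If $h(x)$ is undefined or $f(i)\ne x$, then $x$ is not a key, because
  $x=f(i')$ implies $\pi^{-1}(h(x))=i'$.

  \smallskip\noindent\emph{Deterministic construction.}
  We choose the $j\le\lambda+4$ output bits of $g_\ell$ one at a time
  from the following family~\cite{aghp}. Take a field of characteristic
  two with between $b\lambda$ and $2b\lambda$ elements, and read $x$ as
  a polynomial over $\mathbb{F}_2$ of degree less than $b$. For field
  elements $\alpha,\gamma$, map $x$ to the inner product modulo two of
  the bit vectors $x(\alpha)$ and $\gamma$. Two distinct polynomials
  agree at fewer than $b$ points. Hence two distinct keys agree under at
  most a fraction $(1+1/\lambda)/2$ of these maps.

  Some map therefore leaves at most this fraction of the currently
  colliding pairs colliding, and we find one by trying all
  $O(b^2\lambda^2)$ maps. Colliding pairs are counted in $\lambda$
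  passes over $R$, each with counters for a $1/\lambda$ fraction of the
  cells, using $O(n+\lambda)$ bits. At the end, at most
  $\frac12|R|^2\,2^{-j}(1+1/\lambda)^{2\lambda}\le|R|/4$ pairs collide.
  So at most half of the keys share a cell, as required. \qed
\end{proof}

The set of visited states grows during the search. We handle this by the
logarithmic method of Bentley and Saxe~\cite{bs}.

\begin{lemma}\label{lem:lookup}
  With $O(N+b\lambda^3)$ additional bits, the search can support an
  operation $\code{Lookup}(x)$ that returns the number of $x$, or
  \code{absent} if $x$ has not been visited. A lookup evaluates
  \code{State} $O(\lambda)$ times. All additions of states together
  evaluate it $O(N\lambda)$ times in expectation, or $Nb^{O(1)}$ times
  deterministically.
\end{lemma}
\begin{proof}
  When $n$ states have been visited, split $[n]$ into intervals whose
  lengths are the powers of two in the binary expansion of $n$, in
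  decreasing order. For an interval of length $2^j$, apply
  Lemma~\ref{lem:invert} to the restriction of \code{State} to this
  interval, with $t=t_j=\lceil\lambda\sqrt{2^j/N}\,\rceil$.

  A lookup consults all tables and takes $O(\sum_jt_j)=O(\lambda)$
  evaluations. The memory bound follows from
  $\sum_j2^j\lambda/t_j\le\sum_j\sqrt{2^jN}=O(N)$, where the sums range
  over $2^j\le N$. When a state is added, we discard the tables of the
  intervals that merge and build the table of the new interval. Every
  state takes part in at most $\lambda+1$ constructions. \qed
\end{proof}

\subsection{Adapting the search for components}

Tarjan's algorithm~\cite{tarjan}, on which~\cite{hkm} is based, stores
several numbers per state. We use its path-based
form~\cite{couvreur,gabow}, shown in Fig.~\ref{fig:search}. The
depth-first number of a state is supplied by \code{Lookup}. The two
stacks \code{Live} and \code{Roots} contain increasing numbers and can
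therefore be stored as bit arrays. The recursion stack is implicit in
the search tree. The operation \code{Add} updates the structures of
Lemmas~\ref{lem:tree} and~\ref{lem:lookup} and returns the new number.

\begin{figure}[tp]
\begin{alltt}\small
procedure Check:
  i := Add(\(s\sb{0}\)); j := 1; Live := \{1\}; Roots := \{1\};
  loop
    x := j-th successor of State(i);
    if x = \(\bot\) then
      if i = max(Roots) then
        delete i from Roots; delete all k \(\ge\) i from Live
      end if;
      if i = 1 then return "no good cycle" end if;
      (i,j) := (Parent(i), Position(i)+1)
    else
      k := Lookup(x);
      if k = absent then
        i := Add(x,i,j); j := 1; insert i into Live and Roots
      else
        j := j+1;
        if k \(\in\) Live then
          while max(Roots) > k do delete max(Roots) from Roots;
          if Label(max(Roots)) = F then return "good cycle" end if
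        end if
      end if
    end if
  end loop
\end{alltt}
\caption{Component search on regenerated states.}
\label{fig:search}
\end{figure}

The elements of \code{Roots} cut \code{Live} into \emph{segments}, each
extending from a root to just before the next one. The value
$\code{Label}(k)$ is the union of the sets $\acc(v_i)$ over the segment
with root $k$.

\begin{theorem}\label{thm:upper}
  The existence of a good cycle can be decided without error using
  \[
    O\big(N\log(2m/N)+b\log^3N\big)
  \]
  bits of memory, $O(mb(\log N+|F|))$ expected calls, and expected time
  $mb^{O(1)}$. With the same memory it can be decided deterministically
  in time $mb^{O(1)}$. Both algorithms stop as soon as the transitions
  examined contain a good cycle.
\end{theorem}
\begin{proof}
  Since \code{Lookup} is exact, Fig.~\ref{fig:search} is the standard
  path-based search, which has the following
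  invariant~\cite{couvreur,gabow}. The segments are strongly connected
  components of the graph of examined transitions, the current state
  lies in the last segment, and each segment deleted from \code{Live} is
  a complete component of $\GG$. New cycles arise only when a transition
  into \code{Live} is examined. They then lie in the last segment, whose
  label is tested at once. A component that contains a cycle contains a
  good cycle if and only if its label is $F$. If no test succeeds, all
  reachable transitions are eventually examined. This proves correctness
  and the last assertion.

  We store \code{Live} and \code{Roots} as bit arrays with complete
  binary trees of disjunctions above them. This takes $O(N)$ bits and
  supports updates and the search for the next or previous element in
  $O(\lambda)$ steps.

  Labels are stored only for segments with at least $|F|$ members, which
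  takes at most $N$ bits. They form a stack, because segments are
  created, merged, and deleted only at the end. Whether a segment is
  this large is seen by stepping through at most $|F|$ members. The
  label of a smaller segment is recomputed when needed by regenerating
  its members.

  There are $O(m)$ iterations, and each number is deleted from each
  array at most once. Hence $O(m)$ labels are needed, and they cost
  $O(m|F|)$ evaluations of \code{State}. Lookups and additions cost
  $O(m\lambda)$ expected evaluations, or $mb^{O(1)}$ deterministically,
  by Lemma~\ref{lem:lookup}. The bounds now follow from
  Lemma~\ref{lem:tree}, since $\lambda\le b$ and $|F|\le b$. \qed
\end{proof}

A counter-example can be printed within the same memory bound. A path in
the search tree is printed by marking its nodes in a bit array and
regenerating them in increasing order. This gives the prefix. The cycle
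consists of the last transition examined and at most $|F|+1$ paths
within the last segment, each found by a further search of the same
kind.

Theorem~\ref{thm:upper} does not contradict the counting bound of about
$b-\log N$ bits per state for exact tables. The visited set is described
only relative to the successor function, which the checker can consult
again.

\subsection{Search with less than one bit per state}

To show that the exponent in Thm.~\ref{thm:lower} has the right order,
we adapt the reachability algorithm of Barnes et al.~\cite{bbrs}. Both
ingredients, a sparse set of stored vertices and a batched recursion for
short distances, are theirs. We only have to avoid assuming that the
vertices are numbered in advance.

\begin{theorem}\label{thm:small}
  There is a constant $c$ such that, for $cb\log N\le S\le N$, the
  existence of a good cycle can be decided deterministically with $S$
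  bits in time $(Nb)^{O(1)}\,2^{O(\log^2(Nb/S))}$.
\end{theorem}
\begin{proof}
  Let $4\le B\le N$ be a batch size, let $k=\lceil2N/B\rceil$, and let
  $L$ be the least power of two with $L\ge k$. Write $\Ball_\ell(X)$ for
  the set of states at distance at most $\ell$ from $X$. For a set $X$
  of at most $B$ reachable states, let $\code{Next}_i(X,z)$ consist of
  the $B$ lexicographically least elements of $\Ball_{2^i}(X)$ above
  $z$, or of all of them if there are fewer. Starting with $z=-\infty$,
  at most $k+1$ invocations enumerate the ball in batches, without
  repetition.

  We compute $\code{Next}_0(X,z)$ by scanning $X$ and its successors. To
  compute $\code{Next}_{i+1}(X,z)$, we enumerate the batches $Y$ of
  $\Ball_{2^i}(X)$ and retain the $B$ least distinct states among the
  results of $\code{Next}_i(Y,z)$. Thus $\code{Next}_i$ takes time
  $(Nb)^{O(1)}(2k+1)^i$ and $O((i+1)Bb)$ bits.

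  To enumerate the states reachable from a reachable state $x$, start
  with $X=\{x\}$. As long as some $y\in\Ball_L(X)$ satisfies
  $|\Ball_L(X\cup\{y\})|\ge|\Ball_L(X)|+L$, add such a $y$ to $X$. All
  sets $X\cup\{y\}$ considered have at most $2+N/L\le B$ elements. At
  the end, no state has distance exactly $2L$ from $X$, since the
  midpoint of a shortest path to it could still be added. So
  $\Ball_{2L}(X)$ is the required set.

  A good cycle exists if and only if some reachable state $x$ has two
  properties: it is reachable from one of its successors, and for every
  $q\in F$ there is a state $y$ with $q\in\acc(y)$ such that $x$ and $y$
  reach each other. This is decided by enumerations nested to constant
  depth. They invoke $\code{Next}_i$ polynomially often, with
  $i\le\log(2L)$. In total we need $O(Bb\log N)$ bits and time
  $(Nb)^{O(1)}2^{O(\log^2k)}$. It remains to choose
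  $B=\Theta(S/(b\log N))$. \qed
\end{proof}

\subsection{Comparison of the bounds}

The three theorems are easiest to compare when the degree is bounded and
the state vectors have polylogarithmic length.

\begin{corollary}\label{cor:main}
  Consider graphs whose out-degree is bounded by a constant $d\ge2$,
  with $4\log^2N\le b\le(\log N)^{O(1)}$.
  \begin{enumerate}
  \item For $cb\log N\le S\le N$, the optimal worst-case expected time
    of an on-the-fly checker with $S$ bits is
    $2^{\Theta(\log N+\log^2(N/S))}$.
  \item Time $N^{O(1)}$ can be achieved if and only if
    $S\ge N/2^{O(\sqrt{\log N})}$.
  \item Time $N(\log N)^{O(1)}$ can be achieved with $O(N)$ bits, and it
    requires $N/2^{O(\sqrt{\log\log N})}$ bits. Time $O(N)$ requires
    $\Omega(N)$ bits.
  \end{enumerate}
\end{corollary}
\begin{proof}
  The upper bounds are Thms.~\ref{thm:upper} and~\ref{thm:small}. For
  $b\le S\le N/2^{400}$, the lower bounds follow from
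  Thm.~\ref{thm:lower}, because $3\log N+\kappa^2\le4\log^2N$. A checker
  with fewer than $b$ bits is also a checker with $b$ bits. For
  $S>N/2^{400}$, the first assertion needs only a bound of $\Omega(N)$
  calls. This holds for any amount of memory: consider a path of $N$
  states with self-loops, in which either no state or one random state
  has $\acc(s)=F$. \qed
\end{proof}

\section{Conclusion and further work}

We have shown that exhaustive LTL model checking is possible in
near-linear time with a constant number of bits per state when the
average degree is bounded. No coding technique can improve on this by a
polynomial factor: an on-the-fly checker with $N^{1-\varepsilon}$ bits
needs time $N^{\Omega(\log N)}$. The explosion in running time known
from state-space caching is therefore, in the worst case, inherent in
exploration through a successor function.

The results have limits. The lower bound concerns checkers that treat
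the successor function as a black box, and it relies on the reachable
states being sparse among all state vectors. It says nothing about
methods that analyze the text of the model. Its constants are far from
practical values. The algorithm of Thm.~\ref{thm:upper} has not been
implemented, and its overhead of order $b(\log N+|F|)$ calls per
transition is substantial. Experiments should establish how much of it
can be recovered by denser checkpoints and by caching.

Two quantitative questions remain open. Theorems~\ref{thm:lower}
and~\ref{thm:small} differ by a polynomial factor as well as by the
constant in the exponent, and in particular we do not know whether
near-linear time is possible with $o(N)$ bits. We also do not know
whether the dependence on the average degree in Thm.~\ref{thm:upper} is
necessary.

\end{document}
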